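\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\g}{\mathfrak g}
\newcommand{\lf}{\mathfrak l}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\z}{\mathfrak z}
\newcommand{\tf}{\mathfrak t}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\UU}{\mathcal U}
\newcommand{\KK}{\mathcal K}
\newcommand{\TT}{\mathcal T}
\newcommand{\EE}{\mathcal E}
\newcommand{\MM}{\mathcal M}
\newcommand{\CC}{\mathsf C}
\newcommand{\DD}{\mathsf D}
\newcommand{\hH}{\widehat H}
\newcommand{\hh}{\widehat h}
\newcommand{\pp}{\mathrm{pp}}
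\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}

\title{\bfseries Pieces with Color:\\Complete Scattering in Ungauged Matrix Quantum Mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
If the Gauss constraint of the Banks--Fischler--Shenker--Susskind model is
dropped, an escaping block can carry color, and the supercharges no longer
commute with the Hamiltonian. We prove that scattering is nevertheless
asymptotically complete. The theorem holds in every color sector, for every
compact semisimple group, and with two, four, eight or sixteen supercharges.
It was previously known only in singlet sectors. The proof follows the
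eigenvalues of a single matrix, and compares the supercharges of the whole
system with those of its separating blocks. We also show that bound-state
energies never accumulate from above, and that bound states away from
thresholds decay exponentially. Consequently each non-singlet sector has a
positive energy below which every state breaks into colorless fragments of
zero internal energy. Colored fragments do occur at higher energy.
\end{abstract}
\tableofcontents

\section{Introduction}

In the matrix model of Banks, Fischler, Shenker and Susskind (BFSS)
\cite{BFSS}, particles are diagonal blocks. The modes that join two blocks
stiffen as the blocks recede, but supersymmetry removes their zero-point
energy, and a bound block can travel freely \cite{dWLN,Michishita}. Qi
recently proved that such blocks account for the whole continuous spectrum
of the gauged $SU(N)$ model \cite{Qi1}. A second paper obtains the same
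conclusion for simple groups with four or eight supercharges \cite{Qi2}.
Both theorems concern color singlets.

Maldacena and Milekhin \cite{MM} proposed to keep the Hamiltonian and drop
the singlet constraint. They argued that the new states matter little at low
energy, and simulations support this view \cite{BHRV}. They also noted that
a non-singlet state can lower its energy by separating its D0-branes, and
suggested that this is its ultimate fate. To decide what such a state becomes
is a scattering problem that \cite{Qi1,Qi2} do not cover. The Hamiltonian is
no longer the square of a supercharge, and the fragments need not be
colorless.

We solve this problem at every fixed rank. Theorem~\ref{thm:complete}
proves asymptotic completeness in an arbitrary color sector, for any compact
semisimple group and for $d=2,3,5$ or $9$ matrices. For singlets it gives
the completeness statements of \cite{Qi1,Qi2} in a different gauge, with an
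independent proof, and adds the remaining groups and the case $d=2$.

Completeness alone would allow colored bound states with arbitrarily small
energy. Indeed, the set of bound-state energies is shown in \cite{Qi1} only
to be closed and countable. Theorem~\ref{thm:spectrum} shows that it has no
accumulation from above, at zero or anywhere else. It follows that a
non-singlet state of sufficiently low energy always disintegrates, and that
each of its fragments is a singlet of zero internal energy
(Corollary~\ref{cor:screening}). This establishes, at fixed rank and low
energy, the fate suggested in \cite{MM}.

We take from \cite{Qi1} the comparison with subsystems that may still break
up, a weighted gradient bound, and the idea of sorting noncommuting words.
The many-body methods are those of Deift and Simon \cite{DS}, Mourre
\cite{Mourre,PSS}, Graf \cite{Graf}, Yafaev \cite{Yafaev}, and Hunziker and
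Sigal \cite{HS}. For bound states we adapt the arguments of Froese and Herbst
\cite{FH} and Perry \cite{Perry}.

Three choices make these methods work in a color sector. First, we track the
eigenvalues of one matrix only. The axial gauge of \cite{dWLN} is then global
in the connecting modes, and rotation symmetry recovers the other directions
at the end. Second, we compare supercharges rather than Hamiltonians. Their
commutator with the Hamiltonian is bounded in each sector, which is enough to
make the comparison error short range. Third, we let the resolvent generate
the motion. It is bounded and has a light cone, and we return to physical
time in a separate step.

Section~\ref{sec:channels} defines the channels and Section~\ref{sec:main}
states the theorems. Section~\ref{sec:separate} compares the system with its
subsystems, and Section~\ref{sec:propagation} proves completeness.
Section~\ref{sec:color} describes the fragments at low energy. The appendices
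treat the fast vacuum, the commutator estimate and the exponential bounds.

\section{Asymptotic particles with color}
\label{sec:channels}

\subsection{The Hamiltonian in a color sector}

Let $G$ be a compact connected Lie group. Its Lie algebra $\g$ carries an
invariant inner product with orthonormal basis $e_a$. We allow a center,
because subsystems have one. Let $d\in\{2,3,5,9\}$ and $s=2(d-1)$. Choose
real symmetric $s\times s$ matrices with
$\{\gamma^i,\gamma^j\}=2\delta^{ij}$, $1\le i,j\le d$, and put
$\gamma^{ij}=\frac12[\gamma^i,\gamma^j]$. The fermions satisfy
$\{\theta_\alpha(\xi),\theta_\beta(\eta)\}=\delta_{\alpha\beta}\la\xi,\eta\ra$
for $\xi,\eta\in\g$ and act on $\FF_\g=\Lambda(\g_\C\otimes\C^{s/2})$.
With $X\in\g^d$, $p=-\ii\nabla$ and repeated indices summed,
\begin{gather}
 Q_\alpha=\gamma^i_{\alpha\beta}\theta_\beta(e_a)p_i^a
  +\tfrac12\gamma^{ij}_{\alpha\beta}\theta_\beta([X_i,X_j]),
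 \qquad H=-\tfrac12\Delta+V+B,\label{eq:QH}\\
 V=\tfrac14\sum_{i,j}|[X_i,X_j]|^2,\qquad
 B=\tfrac{\ii}2\gamma^i_{\alpha\beta}\la X_i,[e_a,e_b]\ra
     \theta_\alpha(e_a)\theta_\beta(e_b).\label{eq:VB}
\end{gather}
For $G=SU(N)$ and $d=9$ this is the relative BFSS Hamiltonian.

Let $E$ be a finite-dimensional unitary representation of $G$, and let
$\varrho$ be the action on $\FF_\g\otimes E$. The corresponding
\emph{color sector} is
\[
 \HH=\HH(G,E)=\{\psi\in L^2(\g^d;\FF_\g\otimes E):
       \psi(\Ad_gX)=\varrho(g)\psi(X)\}.
\]
The trivial representation gives the gauged model. The ungauged space
$L^2(\g^d;\FF_\g)$ is the sum of $\HH(G,E)\otimes E^*$ over irreducible $E$.
The group $\mathrm{Spin}(d)$ acts on each sector and commutes with $H$.

The supersymmetry algebra is \cite{dWHN,FGHHY,MM}
\begin{equation}
 \{Q_\alpha,Q_\beta\}=2\delta_{\alpha\beta}H
       +2\gamma^i_{\alpha\beta}X_i^a\mathsf G^a .
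 \label{eq:algebra}
\end{equation}
Here the $\mathsf G^a$ generate $G$ on $L^2(\g^d;\FF_\g)$ and commute with
$Q_\alpha$. On $\HH$ they agree up to sign with the generators on $E$, so
they are bounded. Taking the trace in \eqref{eq:algebra} gives
$H=s^{-1}\sum_\alpha Q_\alpha^2\ge0$. Commuting $Q_\alpha$ with its own
square shows that $[H,Q_\alpha]$ is a combination of the operators
$\theta_\beta(e_a)\mathsf G^a$, and hence is bounded on $\HH$. Both facts
appear in \cite[Sec.~3.1]{MM}.

All scalar multipliers below are invariant under the group at hand. We use
the localization identity
\begin{equation}
 \la fu,Hfu\ra=\operatorname{Re}\la f^2u,Hu\ra+\tfrac12\||\nabla f|u\|^2 .
 \label{eq:IMS}
\end{equation}
Applied with expanding cutoffs, it excludes $L^2$ solutions of $(H+1)u=0$.
Thus $H$ is essentially self-adjoint on smooth sections of compact support.
Put
\[
 r=(H+1)^{-1},\quad \|u\|_1=\|(H+1)^{1/2}u\|,\quad
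 \rho=|X|,\quad \sigma=(1+\rho^2)^{1/2}.
\]
We write $\lesssim$ for an inequality up to a constant. The bound on
$[H,Q_\alpha]$ gives
$\sum_\alpha\la Q_\alpha u,HQ_\alpha u\ra\le s\|Hu\|^2+C\|u\|_1\|u\|$, so
\begin{equation}
 \|Q_\alpha u\|\lesssim\|u\|_1,\qquad
 \|Q_\alpha u\|_1\lesssim\|(H+1)u\|.
 \label{eq:Qbounds}
\end{equation}
Since $\|B(X)\|\lesssim\sigma$, identity \eqref{eq:IMS} with
$f=\sigma^{-1/2}$ gives, as in \cite{Qi1},
\begin{equation}
 \|\sigma^{-1/2}\nabla u\|+\|\sigma^{-1/2}\sqrt V\,u\|\lesssim\|u\|_1 .
 \label{eq:gradient}
\end{equation}

For a real Lipschitz function $f$, the operator $[Q_\alpha,f]$ is bounded by
$C\|\nabla f\|_\infty$. The real part of the form $e^f(H+1)e^{-f}$ is
$H+1-\frac12|\nabla f|^2$. Therefore
\begin{equation}
 \|r^{1/2}[H,f]r^{1/2}\|\lesssim\|\nabla f\|_\infty,\qquad
 \|e^{\kappa f}re^{-\kappa f}\|\le2
 \quad\text{if }|{\operatorname{Re}\kappa}|\,\|\nabla f\|_\infty\le1 .
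 \label{eq:CT}
\end{equation}
The second bound is the estimate of Combes and Thomas \cite{CT}. Unbounded
$f$ are handled by truncation. By Cauchy's formula, iterated commutators of
$r$ with Lipschitz functions obey similar weighted bounds. All these
operators are thus exponentially small between distant invariant sets; we
call this \emph{locality}. Exponentiating \eqref{eq:CT} bounds $e^{\ii tr}$
by $e^{2|t|-D}$ between invariant sets at distance $D$. We call this the
\emph{light cone}.

\subsection{Subsystems and channels}

Fix a maximal torus with Lie algebra $\tf$ and simple roots
$\nu_1,\dots,\nu_n$, regarded as vectors in $\tf$. For
$S\subset\{1,\dots,n\}$ put
\[
 \z=\z_S=\{y\in\tf:\nu_j(y)=0\text{ for all }j\notin S\}.
\]
Its centralizer $L=L_S$ is connected. We write $\lf=\z\oplus\lf'$ with
$\lf'$ semisimple, $L'$ for the subgroup generated by $\lf'$, $Z=\exp\z$,
and $\m=\lf^\perp$. For $SU(N)$, the set $S$ marks the cuts between
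consecutive blocks. Then $\z$ holds the block centers, $\lf'$ their internal
matrices, and $\m$ the connecting modes.

The \emph{source} is the same model for the group $L$. We denote its
Hamiltonian by $h=h_S$, its supercharges by $q_\alpha$, its potential by
$V_\lf$, and its resolvent by $r_h=(h+1)^{-1}$. The torus $Z$ acts only on
$E$, so
\[
 \HH(L,E)=L^2(\z^d;\FF_\z)\otimes\HH(L',E^Z),\qquad h=\tfrac12|p|^2+K_S .
\]
Here $p$ is the momentum of the centers, $E^Z$ is the space of $Z$-invariant
vectors, and $K_S$ is the Hamiltonian of the semisimple system $(L',E^Z)$.
Following \cite{Qi1}, we call its eigenvectors \emph{atoms} and write
$\mathcal A_S$ for their closed span. An atom is colored if it lies in a
nontrivial $L'$-type of $E^Z$.

Let $\n\subset\m_\C$ be the sum of the positive root spaces, and let
\[
 \lf^+=\{Y\in\lf:-\ii\ad Y>0\text{ on }\n\}.
\]
This is an open convex cone. A vector $y\in\z$ belongs to it exactly when
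$\nu_k(y)>0$ for all $k\in S$. The outgoing ($+$) and incoming ($-$) channel
spaces are
\begin{equation}
 \HH_S^\pm=\one\{\pm p_d\in\lf^+\}\,L^2(\z^d;\FF_\z)\otimes\mathcal A_S .
 \label{eq:channel}
\end{equation}
For $SU(N)$ the condition in \eqref{eq:channel} lists the blocks in the order
of their velocities along the last axis. This ordering replaces the exchange
projection used in \cite{Qi1}.

\subsection{The identification in axial gauge}
\label{sec:J}

Write $Y^+$ for the dominant element of $\tf$ conjugate to $Y\in\g$. The
natural map $G\times_L\lf^+\to\g$ is a diffeomorphism onto the set where
$\nu_k(Y^+)>0$ for all $k\in S$. It is injective because the centralizer of
$Y\in\lf^+$ lies in $L$, and its Jacobian is
$\mathfrak d(Y)=\det(\ad Y|_\m)>0$. Let $O=O_S$ be the set of $X$ with $X_d$
in its image. On $O$ we use the slice
\[
 X_d=A_d=Y\in\lf^+,\qquad X_I=A_I+W_I,\quad A_I\in\lf,\ W_I\in\m
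 \quad(I<d).
\]
We put $W_d=0$ and $\UU=\{A\in\lf^d:A_d\in\lf^+\}$. Restriction to the
slice, followed by multiplication by $(\operatorname{vol}(G/L)\mathfrak d)^{1/2}$,
identifies the sections supported in $O$ unitarily with the $L$-equivariant
$L^2$ functions on $\UU\times\m^{d-1}$. We factor
$\FF_\g=\FF_\lf\otimes\FF_\m$ as a graded product.

Let $a_i=\ad A_i|_\m$. For $\xi\in\m$ define
\[
 \pi_I(\xi)=-\ii\,\xi\cdot\nabla_{W_I},\qquad
 \pi_d(\xi)=-\sum_{I}\pi_I(a_Ia_d^{-1}\xi),\qquad
 w_{ij}=a_iW_j-a_jW_i .
\]
With $e_b$ running over a basis of $\m$, the fast Hamiltonian is
\begin{equation}
 F(A)=\tfrac12\sum_{i,b}\pi_i(e_b)^2+\tfrac14\sum_{i,j}|w_{ij}|^2+B_\m(A),
 \label{eq:fast}
\end{equation}
where $B_\m(A)$ is the part of $B(A)$ with both fermions in $\m$.

The operator $F(A)$ has a simple ground state for every $A\in\UU$, whether
or not the $A_i$ commute. Its bosonic part is a positive definite oscillator,
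since $w_{dI}=a_dW_I$. Its fermion mass matrix on $\C^s\otimes\n$ is
$-\ii\sum_i\gamma^i\otimes a_i$. The anticommutator of this matrix with
$\gamma^d$ is $-2\ii a_d>0$, so it is invertible.

We let $\Phi_A$ be the product of the positive normalized Gaussian and a unit
fermion ground state. At $A=(0,\dots,0,Y)$ the fermionic line does not depend
on $Y$. We fix a vector in it and transport that vector in parallel along
$\tau\mapsto(\tau A_1,\dots,\tau A_{d-1},Y)$. The resulting family is smooth
and $L$-equivariant (Appendix~\ref{app:vacuum}). The identification is
\begin{equation}
 (J_Su)(A,W)=u(A)\otimes\Phi_A(W),\qquad A\in\UU .
 \label{eq:J}
\end{equation}
It is a partial isometry from $\HH(L,E)$ to $\HH$, with $J^*J=\one_\UU$. We
write $\Pi=JJ^*$. For $S=\emptyset$ we have $L=G$ and $J=1$.

\section{Complete scattering in every color sector}
\label{sec:main}

\subsection{Setting and structure of the argument}

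The group, the dimension $d$ and the representation $E$ are fixed, and all
constants may depend on them. The theorems are stated for semisimple $G$,
since a center only adds free motion. Each is proved by induction on the
rank, for all $E$ at once. The induction starts from the trivial group, for
which $\HH=E$ and $H=0$.

\subsection{The scattering theorem}

\begin{theorem}[Completeness]
\label{thm:complete}
Let $G$ be compact, connected and semisimple, let $d\in\{2,3,5,9\}$, and let
$E$ be any finite-dimensional unitary representation. For every
$S\ne\emptyset$ the limits
\[
 \Omega_S^\pm=\operatorname*{s-lim}_{t\to\pm\infty}
      e^{\ii tH}J_Se^{-\ii th_S}
\]
exist on $\HH_S^\pm$ and are isometries. For either sign their ranges are
mutually orthogonal, and
\[
 \HH(G,E)=\HH_\pp(H)\oplus\bigoplus_{S\ne\emptyset}
          \operatorname{Ran}\Omega_S^\pm .
\]
In particular $H$ has no singular continuous spectrum. With
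$\Omega^\pm=\bigoplus_S\Omega_S^\pm$, the scattering operator
$(\Omega^+)^*\Omega^-$ is unitary from the incoming to the outgoing channels.
\end{theorem}

Summing over irreducible $E$ gives the same statement for the full ungauged
Hamiltonian.

\subsection{The energies of the constituents}

Write $\sigma_\pp$ for the set of eigenvalues. The thresholds and the
exceptional set are
\begin{equation}
 \TT=\bigcup_{S\ne\emptyset}\sigma_\pp(K_S),\qquad
 \EE=\TT\cup\sigma_\pp(H).
 \label{eq:thresholds}
\end{equation}
Equivalently, $\TT$ is the union of the exceptional sets of the $n$ systems
$K_{\{k\}}$.

\begin{theorem}[Bound states]
\label{thm:spectrum}
Under the hypotheses of Theorem~\ref{thm:complete}, the following hold.
\begin{enumerate}
\item The sets $\TT$ and $\EE$ are closed and countable. Eigenvalues outside
$\TT$ have finite multiplicity and can accumulate only at points of $\TT$.
\item If $H\psi=\lambda\psi$, $\kappa\ge0$ and
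$[\lambda,\lambda+\kappa^2/2]\cap\TT=\emptyset$, then
$e^{\kappa|X|}\psi\in\HH$.
\item For every $\lambda\ge0$ there is $\varepsilon>0$ with
$(\lambda,\lambda+\varepsilon)\cap\EE=\emptyset$.
\end{enumerate}
\end{theorem}

Part 1 is proved in Appendix~\ref{app:mourre}, and parts 2 and 3 in
Appendix~\ref{app:decay}.

\section{Separating clusters along one axis}
\label{sec:separate}

In this section $G$ may have a center. We fix $S$ and write
$b_R(X)=b(X/R)$ for $R\ge1$. The estimates are uniform for $A\in R\KK$,
where $\KK$ is any fixed compact subset of $\UU$. The internal matrices may
therefore be larger than the separation by any fixed factor.

Rescaling $W$ shows that $F(RA)$ is unitarily equivalent to $RF(A)$. Acting
on $\Phi_A$, each factor $W$ costs $R^{-1/2}$, each $\nabla_W$ costs
$R^{1/2}$, and each $\nabla_A$ costs $R^{-1}$.

\subsection{The supercharge on the slice}

Equivariance determines the derivatives normal to the slice. For $\xi\in\m$
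put $\eta=-a_d^{-1}\xi$, so that $[\eta,Y]=\xi$. Then
\[
 \xi\cdot\nabla_{X_d}\psi=\varrho(\eta)\psi
       -\sum_I[\eta,X_I]\cdot\nabla_{X_I}\psi .
\]
Substitution in \eqref{eq:QH} gives the exact decomposition
$Q_\alpha=q_\alpha+D_\alpha+N_\alpha$. With $\eta_b=-a_d^{-1}e_b$, its last
two terms are
\begin{align}
 D_\alpha&=\gamma^i_{\alpha\beta}\theta_\beta(e_b)\pi_i(e_b)
      +\tfrac12\gamma^{ij}_{\alpha\beta}\theta_\beta(w_{ij}),
      \label{eq:D}\\
 N_\alpha&=\tfrac12\gamma^{IJ}_{\alpha\beta}\theta_\beta([W_I,W_J])
   +\tfrac\ii2\gamma^d_{\alpha\beta}\theta_\beta(\nabla\log\mathfrak d)
   \nonumber\\
  &\quad-\ii\gamma^d_{\alpha\beta}\theta_\beta(e_b)
      \bigl(\varrho(\eta_b)-[\eta_b,W_I]\cdot\nabla_{X_I}\bigr).
      \label{eq:N}
\end{align}
The representation $E$ enters only through $\varrho(\eta_b)=O(R^{-1})$.

The following facts about the vacuum are proved in
Appendix~\ref{app:vacuum}.

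\begin{lemma}
\label{lem:vacuum}
There is $0<\vartheta\le\frac12$ such that, for $A\in R\KK$,
\[
 \Bigl\|s^{-1}\sum_\alpha D_\alpha^2-F\Bigr\|\lesssim R^{-1}\sqrt{V_\lf},
 \qquad \|D_\alpha\Phi_A\|\lesssim R^{-3/2}\sqrt{V_\lf}.
\]
The compression $J^*(Q_\alpha J-Jq_\alpha)$ is multiplication by a matrix
$c_\alpha(A)$ with $\|c_\alpha\|\lesssim R^{-1}(V_\lf/R^4)^\vartheta$.
\end{lemma}

\subsection{The gap and the short-range error}

From now on $\delta>0$ is a fixed small exponent, which we decrease finitely
many times.

\begin{lemma}
\label{lem:BO}
Let $j\in C_c^\infty(O)$, and let $u$ be a smooth source section supported in
$R\KK$. For all $v$ in the form domain of $H$,
\begin{gather}
 \|(1-\Pi)j_Rv\|\lesssim R^{-1/2}\|v\|_1,\label{eq:gap}\\
 |\la v,(Q_\alpha J-Jq_\alpha)u\ra|\lesssim R^{-1-\delta}\|v\|_1\|u\|_1 .
 \label{eq:short}
\end{gather}
\end{lemma}

\begin{proof}
Let $\|v\|_1=1$. On the support of $j_R$ we have
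$V\ge\frac12\sum_I|a_dW_I|^2\gtrsim R^2|W|^2$. By \eqref{eq:gradient},
$\||W|j_Rv\|\lesssim R^{-1/2}$. We may therefore replace $j_Rv$ by its
product $w$ with a fixed cutoff supported in $|W|\le1$. By \eqref{eq:IMS}
and \eqref{eq:gradient},
\[
 \|w\|_1\lesssim1,\qquad \||W|w\|\lesssim R^{-1/2},\qquad
 \|\nabla w\|+\|\sqrt{V_\lf}\,w\|\lesssim R^{1/2}.
\]
Inspection of \eqref{eq:N} gives $\|N_\alpha w\|\lesssim R^{-1/2}$, so
$\|(q_\alpha+D_\alpha)w\|\lesssim1$.

The fermions in $q_\alpha$ and $D_\alpha$ anticommute. Hence
$\{q_\alpha,D_\alpha\}$ contains only $A$-derivatives of $D_\alpha$, which
have the form $O(1)W+O(R^{-1})\nabla_W$. Its expectation in $w$ is
$O(R^{-1/2})$, and it follows that $\|D_\alpha w\|\lesssim1$. By
Lemma~\ref{lem:vacuum}, $\la w,Fw\ra\lesssim1$, and the ground energy of $F$
is at least $-CR^{-1}\sqrt{V_\lf}$. The gap of $F$ is at least $cR$. This
proves \eqref{eq:gap}.

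For the second estimate put $\Delta_\alpha=Q_\alpha J-Jq_\alpha$. With $e_a$
running over a basis of $\lf$,
\begin{equation}
 \Delta_\alpha u=(D_\alpha+N_\alpha)(u\otimes\Phi)
   -\ii\gamma^i_{\alpha\beta}\theta_\beta(e_a)u\otimes\partial_{A_i^a}\Phi .
 \label{eq:Delta}
\end{equation}
Let $\|u\|_1=1$, so that
$\|\nabla u\|+\|\sqrt{V_\lf}\,u\|\lesssim R^{1/2}$. Lemma~\ref{lem:vacuum}
and the scaling rules bound every term of \eqref{eq:Delta} by $CR^{-1}$.
H\"older's inequality gives the better bound
$\|\Pi\Delta_\alpha u\|=\|c_\alpha u\|\lesssim R^{-1-3\vartheta}$.

It remains to pair $(1-\Pi)\Delta_\alpha u$ with $v$. Choose $j=1$ on
$\{A\in\KK,|W|\le1\}$. Inserting $j_R$ changes this vector only by a Gaussian
tail, and \eqref{eq:gap} then bounds the pairing by $CR^{-3/2}\|v\|_1$.
\end{proof}

\subsection{Transfer of observables}

We write $\approx$ for equality of operators up to $O(R^{-1-\delta})$ in
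norm. A \emph{local monomial} $\MM$ is a finite product of factors $r$,
$b_R$ and $[r,Rb_R]$. Here each $b$ is smooth with bounded gradient, and $b$
itself is bounded when it occurs alone. To form $\MM^\flat$ we replace $r$ by
$r_h$. We also replace $b$ by any function $b^\flat$ on $\lf^d$ that has the
same properties and agrees with $b$ on $\UU$. For $j\in C_c^\infty(O)$ we
always take $j^\flat$ to vanish outside $\UU$.

\begin{lemma}
\label{lem:transfer}
For $\zeta\in C_c^\infty(\UU)$ and $j\in C_c^\infty(O)$,
\[
 \MM J\zeta_R\approx J\MM^\flat\zeta_R,\qquad
 j_RJ\approx Jj_R^\flat,\qquad (1-\Pi)j_Rr^2\approx0 .
\]
\end{lemma}

\begin{proof}
Choose $\zeta'\in C_c^\infty(\UU)$ equal to one near $\supp\zeta$. By
locality we may insert $\zeta_R'$ between the factors of
$\MM^\flat\zeta_R$. It is thus enough to treat single factors.

\emph{Multipliers.} The torus $Z$ fixes $A$ and fixes no nonzero vector of
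$\m$. Hence $\nabla_Wb=0$ at $W=0$, and Taylor's formula gives
\begin{equation}
 (b_RJ-Jb_R^\flat)\zeta_R=O(R^{-3}).
 \label{eq:multiplier}
\end{equation}
This also proves the statement about $j_RJ$.

\emph{The resolvent.} Writing both Hamiltonians as sums of squares gives
\[
 \la v,(HJ-Jh)u\ra=s^{-1}\sum_\alpha
   \bigl(\la Q_\alpha v,\Delta_\alpha u\ra+\la v,\Delta_\alpha q_\alpha u\ra\bigr).
\]
By \eqref{eq:short} and \eqref{eq:Qbounds}, this is at most
$CR^{-1-\delta}\|(H+1)v\|\|(h+1)u\|$. The bound extends by approximation to
$u=\zeta_R'r_h\zeta_Rw$. Where $\zeta_R'$ varies, $r_h\zeta_Rw$ is
exponentially small, and so is its gradient by \eqref{eq:IMS} and
\eqref{eq:gradient}. Thus $(h+1)u=\zeta_Rw+O(R^{-\infty})\|w\|$. Taking $v$
in the range of $r$, we obtain
\[
 \mathcal R:=rJ\zeta_R-J\zeta_R'r_h\zeta_R\approx0 .
\]

\emph{Commutators.} Let $f=Rb_R$. By \eqref{eq:CT} and the Gaussian decay of
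$\Phi$, the analytic family $e^{\kappa f}\mathcal Re^{-\kappa f^\flat}$ is
bounded uniformly in $R$ on a strip $|{\operatorname{Re}\kappa}|\le\kappa_0$.
On the imaginary axis its norm is $\|\mathcal R\|$. The three-lines theorem
bounds it by $CR^{-1-\delta}$ on the circle $|\kappa|=1/\log R$. By Cauchy's
formula,
$f\mathcal R-\mathcal Rf^\flat=O(R^{-1-\delta}\log R)$. In view of
\eqref{eq:multiplier}, the left side equals
$J\zeta_R'[r_h,f^\flat]\zeta_R-[r,f]J\zeta_R+O(R^{-2})$. We absorb the
logarithm by decreasing $\delta$.

\emph{The complement.} Put $P=1-\Pi$, and choose $j'\in C_c^\infty(O)$ equal
to one near $\supp j$. The adjoint of the first statement gives
$\Pi j_R'rj_RP\approx0$, because $J^*P=0$. By locality,
$rj_RP\approx j_R'Pj_R'rj_RP$. Therefore
\[
 r^2j_RP\approx(rj_R'P)(Pj_R'r^{1/2})(r^{1/2}j_RP).
\]
Each of the three factors is $O(R^{-1/2})$ by \eqref{eq:gap}.
\end{proof}

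\section{Propagation and asymptotic completeness}
\label{sec:propagation}

We use the bounded generators $\hH=-r$ and $\hh=-r_h$, and write
$\DD=\partial_t+\ii[\hH,\cdot\,]$. The scale $R$ of the previous section is
now the time $t$. We treat $t\to+\infty$. Changing the sign of the generators
reverses all velocities and gives the incoming statements. Except in
Lemma~\ref{lem:invariance}, $G$ is semisimple.

\subsection{A convex function of one matrix}

Let $\sum_kb_k\nu_k$ be the vector on which every simple root equals one.
All $b_k$ are positive. Define Lipschitz functions $u_k$ of $Y=X_d$ by
\[
 Y^+=\sum_kb_ku_k(Y)\,\nu_k .
\]
We have $\la\nu_k,\nu_j\ra\le0$ for $j\ne k$, and
$\sum_j\la\nu_k,\nu_j\ra b_j=1$. Consequently
\begin{equation}
 u_j\le u_k+\eta\ \text{ for all }j\quad\Longrightarrow\quad
 \nu_k(Y^+)\ge u_k-C\eta .
 \label{eq:active}
\end{equation}
Thus a nearly maximal $u_k$ forces a gap at the $k$th cut. For $k\in S$ and
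$Y\in\lf_S^+$, the function $u_k$ is linear in the central component
$y\in\z_S$ of $Y$, and depends on nothing else.

We smooth the maximum by averaging, as in \cite{Yafaev}. Fix $\varepsilon>0$
and $\eta\ll\varepsilon$. For a real test function $\varphi$ supported in the
box $|\xi_0-\varepsilon|<\eta$, $|\xi_k|<\eta$, put
\[
 m_\varphi(Y)=\int\max(\xi_0,u_1+\xi_1,\dots,u_n+\xi_n)\,\varphi(\xi)\,\dd\xi .
\]
Call $k$ \emph{active} at a point if
$u_k\ge\max(\varepsilon,u_1,\dots,u_n)-3\eta$ there. Let $S$ be the active
set. By \eqref{eq:active}, the point lies in $O_S$ when $\eta/\varepsilon$ is
small. Near that point the inactive indices never attain the maximum. Hence
on the slice $m_\varphi$ is locally a smooth function $f(y)$ of the central
component alone, and $f$ is convex if $\varphi\ge0$.

Each $m_\varphi$ is smooth and Lipschitz, and it is bounded if
$\int\varphi=0$. Integration by parts gives
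\[
 \partial_t\bigl(t\,m_\varphi(Y/t)\bigr)=m_{\varphi_1}(Y/t),\qquad
 \varphi_1=-\operatorname{div}(\xi\varphi).
\]
It follows that
\[
 \gamma(m)=\DD\bigl(t\,m(Y/t)\bigr),\qquad T(m)=\DD\gamma(m)
\]
are combinations of local monomials with bounded coefficients.

Now fix $\varphi\ge0$ with integral one, and put
\[
 \chi_k=\partial m_\varphi/\partial u_k=m_{-\partial_k\varphi},\qquad
 \chi_0=1-\sum_{k\ge1}\chi_k .
\]
These functions are nonnegative. On $\supp\chi_k$, $k\ge1$, the index $k$ is
active and $\nu_k(Y^+)\ge\varepsilon/2$. On $\supp\chi_0$ we have
$|Y|\lesssim\varepsilon$.

The same formulas define functions on the Lie algebra of $L=L_{\{k\}}$, if
$Y^+$ denotes the $L$-dominant representative. They agree with the previous
ones on $\lf^+$, and $\chi_k$ is supported there. Since \eqref{eq:active}
did not use dominance, they have the same local form. We denote the
corresponding operators by $\gamma^L$ and $T^L$.

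\begin{lemma}
\label{lem:convex}
Let $m=m_\varphi$ with $\varphi\ge0$, and let $j\ge0$ be smooth with compact
support. Then $r^2T(m)j_tr^2$ is within $O(t^{-1-\delta})$ of a nonnegative
operator. The same holds for the system $L_{\{k\}}$.
\end{lemma}

\begin{proof}
By a partition of unity we may assume that $j\in C_c^\infty(O_S)$ and that
$m=f(y)$ near $\supp j$, with $f\in C_c^\infty$ and $f''\ge0$ on $\supp j$.
Lemma~\ref{lem:transfer} and locality give
\begin{equation}
 r^2T(m)j_tr^2\approx r^2T(m)Jj_t^\flat J^*r^2
   \approx r^2J\,T^\flat(f)j_t^\flat\,J^*r^2 .
 \label{eq:localT}
\end{equation}
The source generator is a function $\hh(p_d)$ of the momentum conjugate to
$y$. Its values are commuting operators that also commute with $y$, and all
its derivatives are bounded. The velocity is $v=\nabla_{p_d}\hh=p_dr_h^2$.
Use the Fourier representation of $f$ and the identity
$\hh(p_d)e^{\ii k\cdot y/t}=e^{\ii k\cdot y/t}\hh(p_d+k/t)$. Taylor expansion
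then gives
\[
 T^\flat(f)=t^{-1}\sum_{\mu,\nu}f_{\mu\nu}(y/t)
       (v_\mu-y_\mu/t)(v_\nu-y_\nu/t)+O(t^{-2}).
\]
Since $v=\ii[\hh,y]$, its commutator with a smooth cutoff at scale $t$ is
$O(t^{-1})$. Hence
\[
 T^\flat(f)j_t^\flat
 =t^{-1}(v-y/t)\cdot j_t^\flat f''(y/t)\,(v-y/t)+O(t^{-2}),
\]
and the leading term is nonnegative.
\end{proof}

\subsection{Comparison maps}

\begin{proposition}
\label{prop:DS}
For each $k\ge1$, the operator
$e^{\ii t\hH}\chi_k(Y/t)J_{\{k\}}e^{-\ii t\hh_{\{k\}}}$ and its adjoint
converge strongly as $t\to\infty$.
\end{proposition}

\begin{proof}
Write $L=L_{\{k\}}$, $J=J_{\{k\}}$ and $\chi=\chi_k$. Choose
$\tilde\varphi\ge|\partial_k\varphi|$ and put $\tilde m=m_{\tilde\varphi}$.
Lemma~\ref{lem:convex} applies to $\tilde m$ and to $\tilde m\pm\chi$. We work
on $\HH\oplus\HH(L,E)$, with generator $\mathsf L=\hH\oplus\hh$ and radius
$\rho=|X|\oplus|A|$. Consider the uniformly bounded self-adjoint family
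\[
 \gamma_t=\begin{pmatrix}
 r^2\gamma(\tilde m)r^2& r^2J\gamma^L(\chi)r_h^2\\
 r_h^2\gamma^L(\chi)J^*r^2& r_h^2\gamma^L(\tilde m)r_h^2
 \end{pmatrix},\qquad
 \Gamma(t)=e^{\ii t\mathsf L}\gamma_te^{-\ii t\mathsf L}.
\]

\emph{Positivity.} We first show that, for each $M$,
\begin{equation}
 \one_{\rho\le Mt}\,(\DD\gamma_t)\,\one_{\rho\le Mt}\ge-C_Mt^{-1-\delta}.
 \label{eq:monotone}
\end{equation}
Choose cutoffs $0\le j\le j'\le1$. Here $j'=1$ on the ball of radius $M+1$,
and $j\in C_c^\infty(O)$ equals one near the part of $\supp\chi$ in that
ball. Put $P(m)=r_h^2T^L(m)j_t^\flat r_h^2$. By locality, the argument of
\eqref{eq:localT} and Lemma~\ref{lem:transfer}, the compression in
\eqref{eq:monotone} agrees up to $O(t^{-1-\delta})$ with that of
\[
 (J\oplus1)\begin{pmatrix}P(\tilde m)&P(\chi)\\P(\chi)^*&P(\tilde m)\end{pmatrix}
 (J^*\oplus1)
 +r^2T(\tilde m)(j'-j)_tr^2\oplus
   r_h^2T^L(\tilde m)(j'^\flat-j^\flat)_tr_h^2 .
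\]
In the off-diagonal entries we used
$(\hH J-J\hh)\gamma^L(\chi)\approx0$ on the ball. By Lemma~\ref{lem:convex},
the last two operators and $P(\tilde m\pm\chi)$ are nonnegative up to the
permitted error. In particular $P(\chi)\approx P(\chi)^*$, so the middle
matrix is equivalent to $P(\tilde m+\chi)\oplus P(\tilde m-\chi)$ up to that
error. This proves \eqref{eq:monotone}.

\emph{Convergence of $\Gamma$.} By the light cone, locality and the Gaussian
decay in $J$, the operator $\Gamma(t)$ maps the ball $\rho\le Mt$ into
$\rho\le(M+6)t$, up to $O(t^{-\infty})$. Let $\beta_t=\beta(\rho/t)$, where
$\beta=1$ on $[0,8]$ and $\beta=0$ on $[16,\infty)$. Then $\partial_t\beta_t$
is $O(t^{-1})$ and is supported in $8t\le\rho\le16t$. Together with
\eqref{eq:monotone} this gives
\[
 \partial_t(\beta_t\Gamma\beta_t)\ge
   -Ct^{-1}\one_{[t,16t]}(\rho)-Ct^{-1-\delta}.
\]
The time integral of the right side is monotone and bounded, because
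$\int t^{-1}\one_{[t,16t]}(\rho)\,\dd t\le\log16$. Thus
$\beta_t\Gamma\beta_t$ is a difference of two bounded increasing families of
self-adjoint operators, and it converges strongly. On compactly supported
vectors $\Gamma-\beta_t\Gamma\beta_t\to0$. So $\Gamma(t)$ converges strongly
as well.

\emph{The comparison map.} Let
$\Xi(t)=e^{\ii t\hH}r^2J\chi(Y/t)r_h^2e^{-\ii t\hh}$. On a compactly
supported vector, $\partial_t(t\,\Xi)$ equals the upper right entry of
$\Gamma$ up to $O(t^{-\delta})$, by the light cone and
Lemma~\ref{lem:transfer}. Integrating and dividing by $t$ shows that $\Xi(t)$
converges strongly. The lower left entry gives the same result for
$\Xi(t)^*$. Finally, Lemma~\ref{lem:transfer} lets us move all four
resolvents onto the initial vector. Since $r^4$ and $r_h^4$ have dense range,
the proposition follows.
\end{proof}

\subsection{Atomic packets and physical time}

Let $u\in L^2(\z^d;\FF_\z)\otimes\mathcal A_S$, and let $u_t$ be its
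evolution under $h$ or $\hh$. Then $A/t$ converges in distribution to the
velocity $p$ or $pr_h^2$ in $\z^d$. For a single internal eigenvector this is
free motion with a stationary internal distribution, and the general case
follows by density. The boundary of the chamber has limiting measure zero.
In particular, $J_S$ is asymptotically isometric on $\HH_S^+$ and
asymptotically annihilates the remaining atomic data.

For $k\in S$ let $J_S^k$ be the identification from $L_S$ into the system
$L_{\{k\}}$. Appendix~\ref{app:refine} shows that, for a constant phase
$\omega_{k,S}$,
\begin{equation}
 \|J_{\{k\}}J_S^ku_t-\omega_{k,S}J_Su_t\|\longrightarrow0 .
 \label{eq:refine}
\end{equation}

We also need a version of the Birman--Kato invariance principle. We prove it
directly, since no decay is available for atoms at a threshold.

\begin{lemma}
\label{lem:invariance}
Let $G$ be any compact connected group. The wave operator on $\HH_S^+$ exists
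for the pair $(H,h)$ if and only if it exists for $(\hH,\hh)$, and the two
then coincide.
\end{lemma}

\begin{proof}
Write the two generators as $\phi_1(r)$ and $\phi_2(r)$, in either order.
Suppose that the wave operator $\Omega$ exists for $\phi_1$. It suffices to
consider data $u$ with one internal eigenvector and with compact momentum
support inside the open chamber. Choose $\zeta\in C_c^\infty(\UU)$ equal to
one near all multiples $cp$ of these momenta, with $c$ in a large compact
interval of $(0,\infty)$. Put $J_t=J\zeta_t$. On every packet used below,
$J_t$ and $J$ agree asymptotically.

Lemma~\ref{lem:transfer} gives $\|rJ_t-J_tr_h\|\lesssim t^{-1}$. By Duhamel's
formula,
\begin{equation}
 \|g(r)J_t-J_tg(r_h)\|\lesssim t^{-1}\int|k\,\hat g(k)|\,\dd k,
 \qquad g\in C_c^\infty(\R).
 \label{eq:operatorLip}
\end{equation}
Take a smooth partition $\sum_lf_l^2=1$ on the spectral support of $u$ for
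$r_h$, with supports of length at most $\eta$. Near $\supp f_l$ we can write
$\phi_2=c_0+c_1\phi_1+g$. Here $c_1>0$, and $g$ is real, vanishes to second
order at one point, and is cut off at scale $\eta$. Thus
$\int|k\hat g|\lesssim\eta$. For $u_l=f_l(r_h)u$, \eqref{eq:operatorLip}
lets us insert a spectral cutoff to the left of $J_t$, and we find
\[
 e^{\ii t\phi_2(r)}J_te^{-\ii t\phi_2(r_h)}u_l
 =e^{\ii tc_1\phi_1(r)}\bigl[e^{\ii tg(r)}J_te^{-\ii tg(r_h)}\bigr]
   e^{-\ii tc_1\phi_1(r_h)}u_l+o(1).
\]
By \eqref{eq:operatorLip} again, the bracket differs from $J_t$ by $O(\eta)$.
Hence $\Theta_t=e^{\ii t\phi_2(r)}J_te^{-\ii t\phi_2(r_h)}-\Omega$ satisfies
$\limsup\|\Theta_tu_l\|\lesssim\eta\|u_l\|$. Moreover
$\Theta_tu=\sum_lf_l(r)\Theta_tu_l+o(1)$. Therefore
\[
 \limsup_{t\to\infty}\|\Theta_tu\|^2\le\sum_l\limsup_{t\to\infty}\|\Theta_tu_l\|^2
 \lesssim\eta^2\|u\|^2 .
\]
Now let $\eta\to0$.
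\end{proof}

\subsection{States that do not spread}

Put $\psi_t=e^{-\ii t\hH}\psi$.

\begin{proposition}
\label{prop:slow}
If $\|\one\{|X_d|>\varepsilon t\}\psi_t\|\to0$ for every $\varepsilon>0$,
then $\psi\in\HH_\pp(H)$.
\end{proposition}

\begin{proof}
We first recover the other directions. Let $P_\eta$ be the indicator of
$|X_d|\le\eta|X|$. Its average over rotations is at most a number
$\mu_\eta$ that tends to zero with $\eta$. Indeed, the Gram matrix of $X$ has
a unit eigenvector $e$ with eigenvalue at least $|X|^2/d$, so that
$|n\cdot X|\ge|n\cdot e|\,|X|/\sqrt d$ for every direction $n$.

Suppose that a unit vector $\phi$ lies in a rotation-invariant subspace of
finite dimension $k$. The time evolution of that subspace is again invariant.
Taking the trace of $P_\eta$ over it gives $\|P_\eta\phi_t\|^2\le k\mu_\eta$.
Such vectors are dense by the Peter--Weyl theorem, so
$\sup_t\|P_\eta\psi_t\|\to0$ as $\eta\to0$. The hypothesis therefore puts
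$\psi$ in
\[
 \HH_0=\{\phi:\|\one\{\rho>\varepsilon t\}\phi_t\|\to0
        \text{ for all }\varepsilon>0\}.
\]
This subspace is closed and invariant under time translations, so it reduces
$H$.

Let $\lambda\ge0$ lie outside $\EE$, and put $e=(\lambda+1)^{-1}$. By
Proposition~\ref{prop:mourre}, the operator
$\CC=-r^2[r,[r,\rho^2/2]]r^2$ is bounded, and
$\CC+\Lambda(r-e)^2\ge a$ for some $a,\Lambda>0$. For compactly supported
$\phi$ we have
$\partial_t^2\|\rho r^2\phi_t\|^2=2\la\phi_t,\CC\phi_t\ra$. Integrating twice
and using the light cone gives
\[
 \liminf_{t\to\infty}\|\min(\rho/t,3)\,r^2\phi_t\|^2
   \ge a\|\phi\|^2-\Lambda\|(r-e)\phi\|^2 .
\]
This inequality extends to all $\phi$ by density. On $\HH_0$ its left side
vanishes, so $\lambda$ is not in the spectrum of $H|_{\HH_0}$. That spectrum
is thus contained in the countable set $\EE$, and $\HH_0\subset\HH_\pp(H)$.
\end{proof}

\subsection{Closing the rank induction}

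\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Assume the theorem at lower rank. Adding the free center and applying
Lemma~\ref{lem:invariance}, we obtain complete wave operators $\Omega_S^k$,
$S\ni k$, for each generator $\hh_{\{k\}}$. Here $\Omega_{\{k\}}^k$ is the
inclusion of the atomic data.

\emph{Existence.} Let $u\in\HH_S^+$ have compact momentum support in the open
chamber, and put $u_t=e^{-\ii t\hh_S}u$. In the state $J_Su_t$, the variable
$\nu_k(Y^+)/t$ tends to zero in probability for $k\notin S$. It stays away
from zero for $k\in S$. For small $\varepsilon$, the cutoffs $\chi_0$ and
$\chi_k$ with $k\notin S$ therefore annihilate $J_Su_t$ in the limit. By
\eqref{eq:refine},
\[
 J_Su_t=\sum_{k\in S}\bar\omega_{k,S}\,\chi_k(Y/t)J_{\{k\}}
      e^{-\ii t\hh_{\{k\}}}\Omega_S^ku+o(1).
\]
Proposition~\ref{prop:DS} shows that $e^{\ii t\hH}J_Su_t$ converges. The limit
extends to an isometry $\Omega_S^+$ that intertwines the generators. The
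behavior of $\nu_k(Y^+)/t$ distinguishes the sets $S$, so the ranges are
orthogonal. They are absolutely continuous, because the centers move freely.

\emph{Exhaustion.} Let $\psi$ be orthogonal to all these ranges, and fix
$\varepsilon>0$ and $k\ge1$. By \eqref{eq:gap}, the light cone and density,
$(1-\Pi_{\{k\}})\chi_k(Y/t)\psi_t\to0$. The adjoint limit in
Proposition~\ref{prop:DS} then gives a source vector $w$ with
\[
 \chi_k(Y/t)\psi_t=J_{\{k\}}e^{-\ii t\hh_{\{k\}}}w+o(1).
\]
Write $w=\sum_{S\ni k}\Omega_S^ku_S$ by the induction hypothesis. Let $u_S'$
be the projection of $u_S$ onto $\HH_S^+$. By \eqref{eq:refine},
\[
 \chi_k(Y/t)\psi_t=e^{-\ii t\hH}\sum_{S\ni k}\omega_{k,S}\Omega_S^+u_S'+o(1).
\]
Hence $\la\psi_t,\chi_k(Y/t)\psi_t\ra\to0$ for every $k\ge1$. The state
therefore concentrates on the support of $\chi_0(Y/t)$, where
$|X_d|\lesssim\varepsilon t$. Since $\varepsilon$ is arbitrary,
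Proposition~\ref{prop:slow} gives $\psi\in\HH_\pp(H)$.

This proves the theorem for the generator $\hH$. Lemma~\ref{lem:invariance}
transfers it to $H$.
\end{proof}

\section{The fate of color at low energy}
\label{sec:color}

\subsection{Colorless fragments}

Let $\mathcal N_S$ be the space of zero-energy states of the \emph{gauged}
model with group $L_S'$.

\begin{corollary}
\label{cor:screening}
For each $(G,d,E)$ there is $\varepsilon_E>0$ such that every atom of energy
less than $\varepsilon_E$ has energy zero and is colorless. More precisely,
\[
 \one_{[0,\varepsilon_E)}(K_S)\,\mathcal A_S=\mathcal N_S\otimes E^{L_S}
 \qquad\text{for all }S .
\]
If $E$ has no $G$-invariant vector, then $H$ has no eigenvalue below
$\varepsilon_E$. Every state with energy below $\varepsilon_E$ then scatters
entirely into these colorless zero-energy constituents.
\end{corollary}

\begin{proof}
By part 3 of Theorem~\ref{thm:spectrum}, some interval $(0,\varepsilon_E)$ is
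disjoint from $\EE$. If $K_S\psi=0$, all supercharges annihilate $\psi$. The
$\gamma^i$ are linearly independent, so \eqref{eq:algebra} gives
$X_i^a\mathsf G^a\psi=0$ for each $i$. Thus $\psi(X)$ is annihilated by the
action of $X_1$ and $X_2$ on $E$.

A semisimple Lie algebra can be generated by two elements \cite{Kuranishi}.
This is a Zariski-open condition, so it holds for almost every pair. Hence
$\psi$ takes values in the $L_S'$-invariant part of $E^Z$, which is
$E^{L_S}$. The case $S=\emptyset$ gives the claim about $H$.
Theorem~\ref{thm:complete} and conservation of energy give the last
assertion.
\end{proof}

At low energy, therefore, the fragments are those of the gauged model. The
total color appears in the channel spaces only through the multiplicities
$\dim E^{L_S}$. In particular, if $E$ has a zero weight, the channel with all
cuts present gives the sector the spectrum $[0,\infty)$.

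For $SU(N)$ and $d=9$, each $\mathcal N_S$ is one-dimensional, because the
gauged $SU(m)$ model has exactly one zero-energy state for every $m\ge2$
\cite{OpenAIzero}. In the adjoint sector, a low-energy channel with $k$
blocks thus occurs with multiplicity $k-1$.

Color can also force complete disintegration. Take
$E=\operatorname{Sym}^N\C^N$. Its only zero-weight vector is
$x_1x_2\cdots x_N$, and this is not invariant under any block $SU(m)$ with
$m\ge2$. So $E^{L_S}=0$ unless every block is a singleton. Below
$\varepsilon_E$, every state in this sector breaks into $N$ separate
D0-branes.

\subsection{Colored dimers}

The energy restriction in Corollary~\ref{cor:screening} cannot be removed.
For singlets, positive eigenvalues of the $SU(2)$ model arise in rotation
sectors that separated D0-branes cannot occupy
\cite{OpenAIpositive,Sethi}. The same mechanism works with color.

\begin{proposition}
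Let $G=SU(2)$ and $d=5$ or $9$. In every sector of integer color spin, $H$
has infinitely many eigenvalues. The positive ones have finite multiplicity,
tend to infinity, and have exponentially decaying eigenfunctions.
\end{proposition}

\begin{proof}
The identification commutes with the semisimple group $\mathrm{Spin}(d-1)$
fixing the last axis, because this group acts trivially on the initial
fermion line. By Theorem~\ref{thm:complete}, the continuous subspace embeds
equivariantly in $L^2(\R^d;\FF_\tf)$. All highest weights $(\mu_1,\mu_2,\dots)$
of $\mathrm{Spin}(d-1)$ that occur there have bounded $\mu_2$.

Choose a nonzero compactly supported highest weight vector $\psi\in\HH$. Put
$w=[X_1+\ii X_2,X_3+\ii X_4]$, and let $P=\la w,w\ra$ with the bilinear
pairing. This is a nonzero color-invariant polynomial of highest weight
$(2,2,0,\dots)$. The vectors $P^k\psi$ are nonzero and mutually orthogonal,
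and their second weights tend to infinity. For large $k$ they lie in
$\HH_\pp(H)$, which is therefore infinite-dimensional.

Zero modes lie only in rotation types of bounded $\mu_2$, or else there are
positive eigenvalues in the remaining types. To see that the positive
eigenvalues are infinitely many, note that $P^k\psi$ can be replaced by
$fP^k\psi$ with $f$ a radial cutoff. Choosing $f$ and $\psi$ so that this
product is nonzero and supported in a small ball, \eqref{eq:gradient} and
Poincar\'e's inequality make its mean energy arbitrarily large. The point
spectrum is thus unbounded. Since $\TT=\{0\}$, Theorem~\ref{thm:spectrum}
gives the remaining assertions.
\end{proof}

For $N\ge3$ the adjoint sector of $SU(N)$ therefore has channels containing
a colored dimer.

\section{Discussion}

Theorem~\ref{thm:complete} gives a unitary scattering operator for the
ungauged model, and equivalently for the gauged model with a Wilson line in
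any representation. Corollary~\ref{cor:screening} is a statement at fixed
rank about the low-energy relation between the two models. The spectrum of a
non-singlet sector reaches zero, but only by separating colorless fragments.
A colored bound state costs a positive energy.

Our bound on that energy is not effective. We have not shown that
$\varepsilon_E$ is uniform in $E$, or that it has the 't~Hooft scaling
proposed in \cite{MM} at large $N$. Nor does completeness determine
transition probabilities. The inverse-square force found in \cite{MM} is
short range in the sense of \eqref{eq:short}, so it does not modify the wave
operators. It should nevertheless dominate scattering at large impact
parameter in a non-singlet sector. Computing its effect requires the next
order in \eqref{eq:Delta}.

\appendix

\section{The fast vacuum}
\label{app:vacuum}

\subsection{Commuting backgrounds}

For $A\in\tf^d\cap\UU$, the space $\m$ is a sum of root planes. On the plane
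of a positive root $\nu$ we have $a_i=x_i\epsilon$, where $x_i=\nu(A_i)$,
$x_d>0$, and $\epsilon$ is the rotation through a right angle. The operators
$F$ and $D_\alpha$ are sums over these planes. Write $x=(x_\perp,x_d)$.

On one plane, the bosonic kinetic and potential matrices are
$1+x_\perp x_\perp^T/x_d^2$ and $|x|^2-x_\perp x_\perp^T$. Their product is
$|x|^2$. All $2(d-1)$ frequencies thus equal $|x|$, and the zero-point energy
is $(d-1)|x|$.

The fermion term is $\ii(\gamma\cdot x)_{\alpha\beta}\theta^1_\alpha\theta^2_\beta$,
where the superscript labels the two directions in the plane. In a real
eigenbasis of $\gamma\cdot x$ it is a sum of $s$ commuting terms with
eigenvalues $\pm|x|/2$. Its ground energy is $-(d-1)|x|$, and each excitation
costs $|x|$. So $F$ equals $|x|$ times the total excitation number. In the
ground state,
\begin{equation}
 \la\theta^b_\alpha\theta^b_\beta\ra=\tfrac12\delta_{\alpha\beta}
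 \qquad(b=1,2,\text{ no sum}).
 \label{eq:twopoint}
\end{equation}

The torus charge of this state is proportional to
$\sum_\alpha\ii\theta^1_\alpha\theta^2_\alpha$. It vanishes because
$\gamma\cdot x$ is traceless. The initial fermion line of
Section~\ref{sec:J} is preserved by $L$, as one sees by taking $Y$ central.
It has zero weight, so the connected group $L$ acts trivially on it. Parallel
transport then makes $\Phi_A$ equivariant.

The real orthogonal matrix
$(1+(\gamma\cdot\hat x)\gamma^d)/\sqrt{2+2\hat x_d}$, with $\hat x=x/|x|$,
conjugates $\gamma^d$ into $\gamma\cdot\hat x$. Lifting it to the fermions
gives a smooth family of ground states on the half-space $x_d>0$. Its
generator is a sum of antisymmetric bilinears in $\theta^1$ and in
$\theta^2$, whose expectations vanish by \eqref{eq:twopoint}. This family is
therefore parallel, and the real Gaussian is parallel too. On $\tf^d\cap\UU$
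we conclude that $\Phi_A$ is the product of these root vacua, up to a
constant phase, and that
\begin{equation}
 \la\Phi_A,\dot\Phi_A\ra=0\quad\text{along every curve in }\tf^d\cap\UU .
 \label{eq:berry}
\end{equation}

\subsection{Noncommuting backgrounds}

By scaling it suffices to prove Lemma~\ref{lem:vacuum} for $R=1$. Squaring
\eqref{eq:D} and summing over $\alpha$ gives $s$ times the bosonic part of
$F$. It also gives a fermion bilinear with coefficients $[\pi_k,w_{ij}]$.

If $W_d$ were an independent variable with momentum $\pi_d$, this bilinear
would be $sB_\m$, by the calculation that gives $\sum_\alpha Q_\alpha^2=sH$.
The actual $\pi_d(\xi)$ differs from that momentum by the derivative along
$\delta W_i=a_ia_d^{-1}\xi$, $1\le i\le d$. This variation changes $w_{ij}$
by $[a_i,a_j]a_d^{-1}\xi$. Since $[a_i,a_j]=\ad[A_i,A_j]|_\m$, the first
estimate of the lemma follows.

On a single root plane we now have $F=s^{-1}\sum_\alpha D_\alpha^2$ with
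ground energy zero, so $D_\alpha\Phi=0$. The operator $D_\alpha$ is bilinear
in one bosonic and one fermionic ladder operator. It thus has no term that
creates two quanta, and by symmetry none that destroys two. Hence
$[F,D_\alpha]=0$ on a root plane.

For general $A$, the commutator $[F,D_\alpha]$ is bilinear in the fermions
and in $(W,\nabla_W)$. Because $a_i^T=-a_i$, its coefficient matrices are
noncommutative polynomials in $a_1,\dots,a_d,a_d^{-1}$ that do not depend on
the Lie algebra. They vanish for $a_i=x_i\epsilon$ whenever $x_d>0$. They
therefore vanish identically when the letters commute. Sorting the letters
writes each of them as a sum of words containing a factor $[a_i,a_j]$. It
follows that $\|[F,D_\alpha]\Phi\|\lesssim\sqrt{V_\lf}$.

If $e_0$ is the ground energy of $F$, then
$(F-e_0)D_\alpha\Phi=[F,D_\alpha]\Phi$. Fermion parity makes $D_\alpha\Phi$
orthogonal to $\Phi$. The gap now gives
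$\|D_\alpha\Phi\|\lesssim\sqrt{V_\lf}$, which is the second estimate.

\subsection{The compression to the vacuum}

Every term of \eqref{eq:Delta} that is odd in the fermions of $\m$ has zero
vacuum expectation. This removes $D_\alpha$, the derivative term of
$N_\alpha$, and the action of $\eta_b$ on $E$. On the fermions,
$\varrho(\eta)=\frac12\theta_\beta([\eta,e_a])\theta_\beta(e_a)$ with $e_a$
running over $\g$. Only its part with one fermion in $\lf$ and one in $\m$
contributes. With $e_a\in\lf$, $e_b\in\m$ and brackets denoting vacuum
expectations, we find
\begin{align*}
 c_\alpha={}&\tfrac12\gamma^{IJ}_{\alpha\beta}
       \theta_\beta\bigl(\la[W_I,W_J]_\lf\ra\bigr)
   -\ii\gamma^i_{\alpha\beta}\theta_\beta(e_a)\la\Phi,\partial_{A_i^a}\Phi\ra\\
 &+\tfrac\ii2\gamma^d_{\alpha\beta}\theta_\beta(\nabla\log\mathfrak d)
   -\ii\gamma^d_{\alpha\beta}
      \la\theta_\beta(e_b)\theta_{\beta'}([\eta_b,e_a])\ra\theta_{\beta'}(e_a).
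\end{align*}
Thus $c_\alpha=\theta_\beta(c_{\alpha\beta}(A))$. The functions
$c_{\alpha\beta}:\UU\to\lf_\C$ are smooth, equivariant and homogeneous of
degree $-1$. They do not depend on $E$.

At $A\in\tf^d$, torus invariance puts $c_{\alpha\beta}(A)$ in $\tf_\C$. So we
need only the components with $e_a\in\tf$. The first term vanishes, because
the two components of $W$ in a root plane are independent centered Gaussians.
The second vanishes by \eqref{eq:berry}.

Since $\mathfrak d=\prod_\nu x_d^2$, each root contributes
$\ii\gamma^d_{\alpha\beta}\theta_\beta(\nu)/x_d$ to the third term. In the
fourth we have $[\eta_b,e_a]=\nu(e_a)e_b/x_d$, and \eqref{eq:twopoint} gives
exactly the opposite contribution. For the Cartan subalgebra of $SU(N)$ this
cancellation appears in \cite{HaslerHoppe}.

Every commuting tuple in $\lf^d$ is conjugate into $\tf^d$. Hence
$c_{\alpha\beta}=0$ wherever $V_\lf=0$, and on $\KK$ it is bounded by a
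multiple of the distance to that zero set. By {\L}ojasiewicz's inequality
\cite[Sec.~2.6]{BCR}, on a compact set the distance to the zero set of a real
polynomial is at most a constant times a positive power of its modulus. This
gives $\|c_\alpha\|\lesssim V_\lf^\vartheta$ and completes the proof of
Lemma~\ref{lem:vacuum}.

\subsection{Successive insertions}
\label{app:refine}

We prove \eqref{eq:refine}. Split $W=(W',W'')$, where $W'$ lies in the Lie
algebra of $L_{\{k\}}$ and $W''$ is orthogonal to it. The two slices are
nested, and their Jacobians and volumes multiply. Both sides of
\eqref{eq:refine} vanish unless $A\in\UU_S$. There they equal $u_t(A)$ times
the unit vectors
\[
 \Phi^{\mathrm{in}}_A(W')\otimes\Phi^{\mathrm{out}}_{A+W'}(W'')
 \qquad\text{and}\qquad \omega_{k,S}\Phi_A(W',W''),
\]
where the first two factors are the vacua of $J_S^k$ and $J_{\{k\}}$.

Put $A=t\hat A$ and $W=t^{-1/2}\hat W$. Then
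$A+W'=t(\hat A+t^{-3/2}\hat W')$. By dominated convergence, the distance
between the two unit vectors converges locally uniformly to a continuous
function of $\hat A$. On $\tf^d\cap\UU_S$ both limits are the product of the
same root vacua, so this function vanishes there for a suitable constant
$\omega_{k,S}$. The distribution of $A/t$ converges to a measure on $\z^d$
that gives no weight to the boundary of $\UU_S$. This proves
\eqref{eq:refine}.

\section{The commutator estimate}
\label{app:mourre}

Let $G$ be semisimple. By \eqref{eq:CT}, the operator
$\CC=-r^2[r,[r,\rho^2/2]]r^2$ is defined on sections that decay faster than
every power. For $\lambda\ge0$ put $e=(\lambda+1)^{-1}$. A
\emph{$\lambda$-sequence} is a sequence of unit vectors with
$(r-e)\psi_l\to0$. Let $\mu(\lambda)$ be the infimum of
$\liminf\la\psi_l,\CC\psi_l\ra$ over all $\lambda$-sequences, with
$\inf\emptyset=\infty$.

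\begin{proposition}
\label{prop:mourre}
\begin{enumerate}
\item $\CC$ is bounded. Moreover $\|[\CC,b]\|\to0$ uniformly for Lipschitz
$b$ with $|b|\le1$ and $\|\nabla b\|_\infty\to0$.
\item If $\lambda\notin\TT$, there is $a>0$ such that
$\liminf\la\psi_l,\CC\psi_l\ra\ge a$ for every weakly null
$\lambda$-sequence.
\item $\mu\ge0$ everywhere. If $\lambda\notin\EE$, then $\mu(\lambda)>0$, and
$\CC+\Lambda(r-e)^2\ge a$ for some $a,\Lambda>0$.
\item Part 1 of Theorem~\ref{thm:spectrum} holds.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on the rank. For the trivial group $\CC=0$, and all the
statements hold.

\emph{The sources.} Let $L=L_{\{k\}}$ and $K=K_{\{k\}}$, and let $\CC^L$ and
$\CC_K$ be the corresponding operators. Put $r_K=(K+1)^{-1}$,
$\tau=|p|^2/2$ and $\mathfrak b=(1+\tau r_K)^{-1}=1-\tau r_h$. At fixed $p$
we have $r_h=\mathfrak br_K$ and $[r_h,f]=\mathfrak b[r_K,f]\mathfrak b$ for
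internal operators $f$. Splitting $|A|^2$ into its central and internal parts
gives
\begin{equation}
 \CC^L=2\tau r_h^8+\mathfrak b^4\CC_K\mathfrak b^4 .
 \label{eq:CL}
\end{equation}
This operator is bounded. Write $\tau r_h=\frac12p\cdot r_hp$ and use that
$pr_h^{1/2}$ is bounded. The first estimate in \eqref{eq:CT} then gives
$\|[\mathfrak b,b]\|\lesssim\|\nabla b\|_\infty$. Thus $\CC^L$ inherits
statement 1 from $\CC_K$.

Next we claim that
\begin{equation}
 \CC^L+\Lambda(r_h-e)^2\ge a\quad\text{for large }\Lambda .
 \label{eq:sourceMourre}
\end{equation}
This is asserted for every $a<0$, and for some $a>0$ if $\lambda$ is outside
the exceptional set of $K$. Suppose it fails. We can then choose momenta
$p_l$ and internal unit vectors that violate \eqref{eq:sourceMourre} with
$\Lambda=l$, taking $a=1/l$ in the second case. Along a subsequence the
kinetic energies converge to some $\tau\le\lambda$, and the vectors form a
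$(\lambda-\tau)$-sequence for $K$. By \eqref{eq:CL}, the number
\[
 2\tau e^8+\bigl((\lambda-\tau+1)e\bigr)^8\mu_K(\lambda-\tau)
\]
is negative in the first case and nonpositive in the second. Both
conclusions contradict statement 3 for $K$.

\emph{Boundedness.} If $X\ne0$, some $X_i$ is nonzero, and so some
$\nu_k(X_i^+)$ is positive. The cones $O_{\{k\}}$, formed with each of the $d$
axes in turn, therefore cover $\g^d\setminus\{0\}$. Choose finitely many
cutoffs $j$, each compactly supported in one such cone, with
$\sum_{R\in2^{\mathbb Z}}\sum_jj_R^2=1$ away from the origin.

Near $\supp j_R$ we may write $\rho^2/2=R\cdot Rb_R$ with $b$ compactly
supported. By locality, $\CC j_R=R\MM j_R+O(R^{-\infty})$, where $\MM$ is a
sum of local monomials ending in $r^2$. Lemma~\ref{lem:transfer} gives
$r^2(1-\Pi)j_R\approx0$, and then
\begin{equation}
 \CC j_R=J\CC^LJ^*j_R+O(R^{-\delta}).
 \label{eq:Ctransfer}
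\end{equation}
So $\CC$ is uniformly bounded on dyadic shells. By locality it maps each
shell into its neighbors up to $O(R^{-\infty})$. Almost orthogonality shows
that $\CC$ is bounded.

Now let $|b|\le1$ and $\|\nabla b\|_\infty=\eta\le1$. On the relevant
supports $bJ-Jb|_{\lf^d}=O(R^{-1/2})$, so \eqref{eq:Ctransfer} gives
\[
 \|[\CC,b]j_R\|\lesssim\|[\CC^L,b|_{\lf^d}]\|+R^{-\delta}.
\]
On a ball of radius $R_0$, expanding the commutator and using \eqref{eq:CT}
gives the bound $C(R_0)\eta$. Summing over the shells $R\ge R_0$ as before,
and letting $\eta\to0$ and then $R_0\to\infty$, proves statement 1.

\emph{Positivity at infinity.} Let $a$ and $\Lambda$ satisfy
\eqref{eq:sourceMourre} for every $k$, with $\Lambda e^2\ge a$. Put
$\mathsf Z=\CC+\Lambda(r-e)^2$, and define $\mathsf Z^L$ likewise. By
\eqref{eq:Ctransfer}, Lemma~\ref{lem:transfer} and \eqref{eq:gap},
\[
 j_R\mathsf Zj_R=j_R\bigl(J\mathsf Z^LJ^*+\Lambda e^2(1-\Pi)\bigr)j_R
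    +O(R^{-\delta})\ge aj_R^2-CR^{-\delta}.
\]
Complete the cutoffs with $R\ge R_0$ to a partition of squares by a compactly
supported function $j_0$. Let $b$ be the sum of all members of this partition
with independent random signs. Then $b$ is bounded and
$\|\nabla b\|_\infty\lesssim R_0^{-1}$. The mean of $b^2$ is one, and the
mean of $b\mathsf Zb$ is $j_0\mathsf Zj_0+\sum j_R\mathsf Zj_R$. By statement
1, this sum differs from $\mathsf Z$ by $o(1)$ as $R_0\to\infty$. Hence
\[
 \mathsf Z\ge a-Cj_0^2-o(1).
\]
The operator $j_0r$ is compact, so $j_0\psi_l\to0$ along a weakly null
$\lambda$-sequence. It follows that $\liminf\la\psi_l,\CC\psi_l\ra\ge a$.
This proves statement 2, and shows that the lower limit is nonnegative for
every $\lambda$.

\emph{The virial identity.} Let $\psi$ be an eigenvector. Put
$\mathsf A=r^2[r,\rho^2/2]r^2$, and let $b_R$ be a radial cutoff equal to one
for $\rho\le R$. By locality $\|\mathsf Ab_R\|\lesssim R$. The operators
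$R[r,b_R]$ are uniformly bounded and tend to zero on compactly supported
vectors, hence strongly. In the identity
\[
 0=\la\psi,[r,b_R\mathsf Ab_R]\psi\ra
  =\la\psi,(-b_R\CC b_R+[r,b_R]\mathsf Ab_R+b_R\mathsf A[r,b_R])\psi\ra
\]
the last two terms therefore vanish as $R\to\infty$. Thus
$\la\psi,\CC\psi\ra=0$.

\emph{Conclusion.} A subsequence of any $\lambda$-sequence is the sum of a
fixed vector in $\ker(H-\lambda)$ and a weakly null remainder. The first part
contributes zero, and the cross terms tend to zero. So $\mu(\lambda)\ge0$,
with strict inequality for $\lambda\notin\EE$. If $a<\mu(\lambda)$, the
operator inequality in statement 3 holds for large $\Lambda$, since vectors
violating it with $\Lambda=l$ would form a $\lambda$-sequence.

Finally, $\TT$ is closed and countable by induction. An orthonormal sequence
of eigenvectors with eigenvalues tending to $\lambda\notin\TT$ would
contradict statement 2 and the virial identity. This proves statement 4.
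\end{proof}

\section{Exponential bounds}
\label{app:decay}

The method is that of Froese and Herbst \cite{FH} and Perry \cite{Perry}. The
additional difficulty is that the dilation commutator is known to be bounded
only between high powers of the resolvent.

\subsection{Two bounds on the dilation generator}

Let $\mathcal D=\frac12(X\cdot p+p\cdot X)$ and $H'=\ii[H,\mathcal D]$.
Resolvents of $H$ preserve the Schwartz sections, by \eqref{eq:CT} and
elliptic regularity. On these sections $\CC=r^4H'r^4$. We need
\begin{equation}
 |\la u,H'v\ra|\lesssim\|\sigma^{1/2}u\|_1\|v\|_1,\qquad
 \|\sigma^{-1}\mathcal Du\|\lesssim\|u\|_1 .
 \label{eq:crude}
\end{equation}
For the first bound, write $H'=s^{-1}\sum_\alpha\{Q_\alpha,Q'_\alpha\}$ with
$Q'_\alpha=\ii[Q_\alpha,\mathcal D]$. This is a combination of the two terms
of $Q_\alpha$, so $\|\sigma^{-1/2}Q'_\alpha v\|\lesssim\|v\|_1$ by
\eqref{eq:gradient}. The first bound follows.

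For the second, $\sigma^{-1}\mathcal D$ differs by a bounded function from
\[
 \ii[H,\sigma]=s^{-1}\sum_\alpha\{Q_\alpha,k_\alpha\},\qquad
 k_\alpha=\sigma^{-1}\gamma^i_{\alpha\beta}\theta_\beta(X_i).
\]
It suffices to show that $k=k_\alpha$ is bounded on the form domain. Its
square is the scalar $\rho^2/2\sigma^2$, and
$2kHk=\{k^2,H\}+[k,[H,k]]$. The kinetic part of the double commutator has the
form $O(\sigma^{-1})\nabla+O(\sigma^{-2})$. The commutator
$[B,\theta_\beta(X_j)]$ is linear in the brackets $[X_i,X_j]$, so the
fermionic part is $O(\sqrt V/\sigma)$. Both parts are form bounded by
\eqref{eq:gradient}.

\subsection{A weighted estimate}

\begin{lemma}
\label{lem:carleman}
Let $\lambda_0,\kappa_0\ge0$, and suppose that
$\lambda_*=\lambda_0+\kappa_0^2/2\notin\TT$. There is $\eta>0$ with the
following property. Let
\[
 f=\kappa\sigma+\frac{\kappa'\sigma}{1+\varepsilon\sigma},\qquad
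 \kappa,\kappa'\ge0,\quad 0\le\varepsilon\le1,\quad
 |\lambda-\lambda_0|,\ |\kappa-\kappa_0|,\ \kappa'\le\eta .
\]
Then $\eta\|u\|\le\|\sigma e^f(H-\lambda)e^{-f}u\|$ for all smooth $u$ with
compact support in $\{\sigma\ge1/\eta\}$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of counterexamples with $\eta\to0$ and
$\|u\|=1$. We suppress its index. Put
\[
 g=f'(\sigma)/\sigma\ge0,\qquad w=\lambda+\tfrac12|\nabla f|^2,\qquad
 B_f=\tfrac12(g\mathcal D+\mathcal Dg),\qquad N=\|g^{1/2}\mathcal Du\|.
\]
Then $\phi=(H-w+\ii B_f)u$ satisfies $\|\sigma\phi\|\to0$. Taking the real
part of $\la u,\phi\ra$ shows that $\|u\|_1$ is bounded. On $\supp u$ we have,
uniformly,
\[
 w\to\lambda_*,\qquad X\cdot\nabla w\to0,\qquad (X\cdot\nabla)^2g\to0 .
\]
Substitute the equation into
$\la u,H'u\ra=-2\operatorname{Im}\la Hu,\mathcal Du\ra$. Using the second
bound in \eqref{eq:crude}, we obtain
\begin{align}
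 \la u,H'u\ra&=-2N^2
   +\la u,(\tfrac12(X\cdot\nabla)^2g-X\cdot\nabla w)u\ra
   -2\operatorname{Im}\la\phi,\mathcal Du\ra\nonumber\\
 &=-2N^2+o(1).
 \label{eq:FH}
\end{align}
Since $\sigma g^2\lesssim g$, we also have
$\|\sigma^{1/2}B_fu\|\le CN+o(1)$.

Fix a large $\Lambda$, and put $r_\Lambda=(H+\Lambda)^{-1}$ and
$w_\Lambda=w+\Lambda$. The equation for $u$ reads
\[
 u=r_\Lambda w_\Lambda u+r_\Lambda(\phi-\ii B_fu).
\]
We iterate it four times, and set $u_0=r_\Lambda^4w_\Lambda^4u$ and
$u_1=u-u_0$. The argument for \eqref{eq:CT} gives
\[
 \Lambda\|\sigma^{1/2}r_\Lambda v\|
 +\Lambda^{1/2}\|\sigma^{1/2}r_\Lambda v\|_1\lesssim\|\sigma^{1/2}v\|,
\]
uniformly in $\Lambda$. Because $|\nabla w|\lesssim\sigma^{-1}$, commuting
the factors $w_\Lambda$ to the right costs at most
$C_\Lambda\|\sigma^{-1/2}u\|=o(1)$ in the norm $\|\sigma^{1/2}\cdot\|_1$.
Therefore
\[
 \|\sigma^{1/2}u_1\|_1\le C\Lambda^{-1/2}N+o(1),
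\]
with $C$ independent of $\Lambda$. The first bound in \eqref{eq:crude} and
\eqref{eq:FH} now give, for large $\Lambda$,
\begin{equation}
 \la u_0,H'u_0\ra\le-N^2+C\Lambda^{-1}+o(1).
 \label{eq:FH2}
\end{equation}

The left side equals $\la v,\CC v\ra$, where $v=(H+1)^4u_0$ is bounded for
fixed $\Lambda$. So $N$ is bounded. Since the supports escape to infinity,
$B_fu\to0$, and thus $(H-\lambda_*)u\to0$. Hence $u$ is a weakly null
$\lambda_*$-sequence and $v=(\lambda_*+1)^4u+o(1)$. By
Proposition~\ref{prop:mourre}, the lower limit of the left side of
\eqref{eq:FH2} is at least a number $a>0$ independent of $\Lambda$. This is a
contradiction for large $\Lambda$.
\end{proof}

\subsection{Decay and isolation from above}

Let $H\psi=\lambda\psi$ and $e^{\kappa\sigma}\psi\in\HH$. Take $f$ as in
Lemma~\ref{lem:carleman}, with either $\varepsilon>0$ or $\kappa'=0$. Apply
the lemma to $u=b_0b_Re^f\psi$. Here $b_0$ vanishes for $\sigma\le1/\eta$ and
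equals one for $\sigma\ge2/\eta$, and $b_R$ is a radial cutoff at radius $R$.

The commutator with $b_R$ involves only $\psi$ and
$\sigma^{-1}\mathcal D\psi$ on the shell $\sigma\asymp R$. By
\eqref{eq:crude} and \eqref{eq:IMS}, its contribution is bounded by
$C_\varepsilon\|\one\{\sigma\ge R/2\}e^{\kappa\sigma}\psi\|$, which tends to
zero. The commutator with $b_0$ contributes at most $C\|\psi\|$. Therefore
\begin{equation}
 \|e^f\psi\|\le C\|\psi\|,
 \label{eq:uniform}
\end{equation}
uniformly over the parameters allowed in the lemma.

Suppose that $[\lambda,\lambda+\kappa_1^2/2]$ is disjoint from $\TT$. By
compactness, one $\eta$ serves for all $\kappa\in[0,\kappa_1]$. Taking
$\kappa'=\eta$ and letting $\varepsilon\to0$ in \eqref{eq:uniform} improves
the decay rate from $\kappa$ to $\kappa+\eta$. Starting at $\kappa=0$, we
reach $\kappa_1$ in finitely many steps. This proves part 2 of
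Theorem~\ref{thm:spectrum}.

For part 3, the induction hypothesis gives $\kappa>0$ with
$(\lambda_0,\lambda_0+\kappa^2]\cap\TT=\emptyset$. Suppose that eigenvalues
$\lambda_l$ decrease strictly to $\lambda_0$, with orthonormal eigenvectors
$\psi_l$. For large $l$, part 2 gives $e^{\kappa\sigma}\psi_l\in\HH$. Apply
\eqref{eq:uniform} with $\kappa_0=\kappa$ and $\kappa'=0$. It shows that the
norms $\|e^{\kappa\sigma}\psi_l\|$ are bounded. The energies are bounded as
well, so \eqref{eq:gradient} and Rellich's theorem make the sequence
precompact. This contradicts orthonormality and completes the proof of
Theorem~\ref{thm:spectrum}.

\begin{thebibliography}{99}
\bibitem{BFSS} T.~Banks, W.~Fischler, S.~H.~Shenker and L.~Susskind,
M theory as a matrix model: a conjecture, Phys. Rev. D 55 (1997) 5112.
\bibitem{dWLN} B.~de Wit, M.~L\"uscher and H.~Nicolai, The supermembrane is
unstable, Nucl. Phys. B 320 (1989) 135.
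\bibitem{Michishita} Y.~Michishita, On the relationship between discrete and
continuous energy spectra of SU(N) supermembrane matrix model,
arXiv:1308.2786.
\bibitem{Qi1} M.~Qi, The matrix in pieces: complete BFSS scattering at finite
rank, arXiv:2611.31649.
\bibitem{Qi2} M.~Qi, Same pieces, different particles: identity and
conversion in supersymmetric matrix scattering, arXiv:2611.41607.
\bibitem{MM} J.~Maldacena and A.~Milekhin, To gauge or not to gauge?,
arXiv:1802.00428.
\bibitem{BHRV} E.~Berkowitz, M.~Hanada, E.~Rinaldi and P.~Vranas, Gauged and
ungauged: a nonperturbative test, arXiv:1802.02985.
\bibitem{DS} P.~Deift and B.~Simon, A time-dependent approach to the
completeness of multiparticle quantum systems, Comm. Pure Appl. Math. 30
(1977) 573.
\bibitem{Mourre} E.~Mourre, Absence of singular continuous spectrum for
certain self-adjoint operators, Commun. Math. Phys. 78 (1981) 391.
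\bibitem{PSS} P.~Perry, I.~M.~Sigal and B.~Simon, Spectral analysis of
$N$-body Schr\"odinger operators, Ann. of Math. 114 (1981) 519.
\bibitem{Graf} G.~M.~Graf, Asymptotic completeness for $N$-body short-range
quantum systems: a new proof, Commun. Math. Phys. 132 (1990) 73.
\bibitem{Yafaev} D.~Yafaev, Radiation conditions and scattering theory for
$N$-particle Hamiltonians, Commun. Math. Phys. 154 (1993) 523.
\bibitem{HS} W.~Hunziker and I.~M.~Sigal, Time-dependent scattering theory of
$N$-body quantum systems, Rev. Math. Phys. 12 (2000) 1033.
\bibitem{FH} R.~Froese and I.~Herbst, Exponential bounds and absence of
positive eigenvalues for $N$-body Schr\"odinger operators, Commun. Math.
Phys. 87 (1982) 429.
\bibitem{Perry} P.~Perry, Exponential bounds and semi-finiteness of point
spectrum for $N$-body Schr\"odinger operators, Commun. Math. Phys. 92 (1984)
481.
\bibitem{dWHN} B.~de Wit, J.~Hoppe and H.~Nicolai, On the quantum mechanics
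of supermembranes, Nucl. Phys. B 305 (1988) 545.
\bibitem{FGHHY} J.~Fr\"ohlich, G.~M.~Graf, D.~Hasler, J.~Hoppe and S.-T.~Yau,
Asymptotic form of zero energy wave functions in supersymmetric matrix
models, arXiv:hep-th/9904182.
\bibitem{CT} J.-M.~Combes and L.~Thomas, Asymptotic behaviour of
eigenfunctions for multiparticle Schr\"odinger operators, Commun. Math. Phys.
34 (1973) 251.
\bibitem{Kuranishi} M.~Kuranishi, On everywhere dense imbedding of free
groups in Lie groups, Nagoya Math. J. 2 (1951) 63.
\bibitem{OpenAIzero} OpenAI, The unique threshold bound state of the SU(N)
BFSS model, preprint, September 2026, github.com/openai/math.
\bibitem{OpenAIpositive} OpenAI, Positive eigenvalues of the relative SU(2)
BFSS Hamiltonian, preprint, October 2026, github.com/openai/math.
\bibitem{Sethi} S.~Sethi, Bound states in the continuum, arXiv:2612.45589.
\bibitem{HaslerHoppe} D.~Hasler and J.~Hoppe, Asymptotic factorisation of the
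ground-state for SU(N)-invariant supersymmetric matrix-models,
arXiv:hep-th/0206043.
\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real Algebraic
Geometry}, Springer, 1998.
\end{thebibliography}
\end{document}
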